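\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Coloring complexes of 5-connected triangulations\\ with exponentially many components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 4-coloring complex $B(T)$ of a planar triangulation $T$ has the color classes of the 4-colorings of $T$ as its vertices, two classes being adjacent when some 4-coloring contains both. Each of its components is either even or odd, and Tutte asked whether two components can have the same parity. Mohar and Singer answered this for 4-connected triangulations and found some 5-connected examples by computer. They left open whether the number of components is unbounded in the 5-connected case. We show that it is. For each of the two parities, we construct internally 6-connected triangulations on $n$ vertices whose coloring complexes have $\Omega(2^{n/6})$ components of that parity. The examples with many odd components are duals of fullerenes. The proofs use no computation.
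\end{abstract}

\section{Introduction}

In \cite{Tutte}, Tutte organized the 4-colorings of a planar triangulation $T$ into a complex $B(T)$, in which two colorings meet when they have a color class in common. He also assigned a parity to each coloring, and proved that it is constant on every component of $B(T)$. In a lecture in 1999 he asked whether $B(T)$ can have two components of the same parity (see \cite{MS}).

It is harder to separate two colorings in this complex than to separate them under Kempe changes. A Kempe change keeps two color classes, while a step in $B(T)$ keeps one class and may recolor the rest of the graph in any way. For instance, the ten colorings of the icosahedron lie in ten different Kempe classes, and yet its coloring complex is connected.

Tutte's question was answered by Mohar and Singer \cite{MS}. By pasting triangulations along triangles, they obtained arbitrarily many components of both parities. They also constructed 4-connected triangulations $Q_k$ whose complexes have $2^k$ even components and one odd component. These constructions depend on separating cycles of length 3 and 4. For 5-connected triangulations, they searched all orders up to 23 and found the first examples with three or more components on 20 vertices. Whether there are infinitely many such examples, and whether the number of components can be arbitrarily large, remained open \cite[Section 6]{MS}.

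We settle both questions. Our examples are even \emph{internally 6-connected}, which is the connectivity of a minimal counterexample to the Four Color Theorem \cite{Birkhoff,RSST}. The main result, Theorem \ref{thm:odd}, gives triangulations with all degrees equal to 5 or 6 whose complexes have exponentially many odd components. In the second part of the paper we obtain exponentially many even components (Theorem \ref{thm:even}).

As in the graphs $Q_k$ of \cite{MS}, the many colorings come from a tube of nested cycles in which each cycle offers two ways to color the next one. The difficulty with cycles of length greater than 4 is that a cycle has several vertices of the same color, and a recoloring may separate them. We show that one color class can be followed through a tube of hexagons in either direction (Lemma \ref{lem:layer}). We then close the tube with two caps, each of which controls two of the four color classes. One of the caps is the Birkhoff diamond \cite{Birkhoff}, whose ability to block Kempe changes was observed in another setting by Tilley \cite{Tilley}.

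\section{The coloring complex}
\label{sec:2}

All triangulations in this paper are simple and planar. The \emph{4-coloring complex} $B(T)$ of a triangulation $T$ is the graph whose vertices are the color classes of the 4-colorings of $T$, with two classes adjacent if they belong to a common 4-coloring. Colorings that differ by a permutation of the colors are regarded as equal. Two colorings lie in the same component of $B(T)$ precisely when they are joined by a sequence of colorings in which consecutive terms share a color class.

A \emph{Kempe chain} of a coloring is a component of the subgraph induced by two of its color classes. The coloring is \emph{even} or \emph{odd} according to the total number of its Kempe chains, taken over all six pairs of colors. By Tutte's theorem \cite{Tutte} (see also \cite{MS}), all colorings in a component of $B(T)$ have the same parity, which is called the parity of the component.

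A triangulation is \emph{internally 6-connected} if it has minimum degree 5 and every cycle of length at most 5 has at most one vertex strictly on one of its two sides. In such a triangulation no cycle of length 3 or 4 is separating, so it is 5-connected.

We will use the following notation throughout. Let $\varphi:V(G)\to\Z_4$ be a 4-coloring of a graph $G$, with color classes $V_0,\dots,V_3$, and let $k\in\Z_4$. The 4-colorings of $G$ that have $V_k$ as a color class correspond to the 3-colorings of $G-V_k$. Let $\psi$ be such a 3-coloring. The vertices of $V_k$ are \emph{deleted}, and they are ignored in all statements about $\psi$. The vertices of $V_{k+2}$ are \emph{special}, and those of $V_{k-1}\cup V_{k+1}$ are \emph{ordinary}.

We say that $\psi$ is \emph{regular} on a subgraph $H$ of $G$ if one of its three colors appears on all special vertices of $H$ and on no ordinary vertex of $H$. If $\psi$ is regular on two subgraphs that share a special vertex, then it is regular on their union. Two more facts will be used repeatedly.

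\begin{observation}\label{obs:diamond}
Any two common neighbors of the ends of an edge in $G-V_k$ have the same color under $\psi$.
\end{observation}

\begin{observation}\label{obs:path}
Suppose that $\psi$ is regular on $H$, and that $x$ and $y$ are joined in $H$ by a path of ordinary vertices. Then $\psi(x)=\psi(y)$ if and only if $\varphi(x)=\varphi(y)$.
\end{observation}

The second observation holds because both $\varphi$ and $\psi$ alternate between two colors along the path. The next lemma is our main tool. It shows that regularity passes from one cycle to the next.

\begin{lemma}\label{lem:layer}
Let $C=p_1\dots p_\ell$ and $C'=q_1\dots q_\ell$ be disjoint cycles of $G$ such that each $q_i$ is adjacent to $p_i$ and $p_{i+1}$ (indices modulo $\ell$). Suppose that $\varphi$ uses all four colors on $C$, that consecutive vertices of $C$ have colors of opposite parity, and that $\varphi(q_i)=\varphi(p_i)+2$ for every $i$. If $\psi$ is regular on one of the two cycles, then it is regular on $C\cup C'$.
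\end{lemma}

\begin{proof}
After reversing the order of the indices, the hypotheses hold with $C$ and $C'$ interchanged. So we may assume that $\psi$ is regular on $C$. Let $\alpha$ be the color that $\psi$ gives to the special vertices of $C$. For each $i$, either $p_i$ and $q_i$ are both ordinary, or one of them is special and the other is deleted. These two kinds of indices alternate.

Let $q_i$ be special. Since $C$ has a special vertex, there is a least $d\ge1$ such that $p_{i+2d}$ is special. We prove that $\psi(q_i)=\alpha$ by induction on $d$. Consider the triangle $q_ip_{i+1}q_{i+1}$. Since $p_{i+1}$ is an ordinary vertex of $C$, we have $\psi(p_{i+1})\ne\alpha$. The vertex $q_{i+1}$ is adjacent to both $p_{i+2}$ and $q_{i+2}$. If $d=1$, then $\psi(p_{i+2})=\alpha$. If $d>1$, then $q_{i+2}$ is special, and $\psi(q_{i+2})=\alpha$ by induction. In both cases $\psi(q_{i+1})\neq\alpha$, and therefore $\psi(q_i)=\alpha$.

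Finally, an ordinary vertex $q_j$ is adjacent to $p_{j+1}$ and $q_{j+1}$, one of which is special. Hence $\psi(q_j)\ne\alpha$.
\end{proof}

\section{Odd components}

\subsection{Overview}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{thm:odd}
For every $m\ge1$, there is an internally 6-connected triangulation $T_m$ on $n=12m+12$ vertices, all of degree 5 or 6, such that $B(T_m)$ has at least $4^m/6=2^{n/6}/24$ odd components.
\end{theorem}

The proof has three parts. We begin with a tube that is closed at one end, and describe a large family of its colorings. Next, we close the other end and show that each of these colorings gives a component of the complex with exactly two colorings. Lastly, we verify the connectivity.

\subsection{Tubes and their colorings}

The \emph{tube} of length $2m$ has as its vertices the pairs $(j,\theta)$ with $0\le j\le 2m$, $\theta\in\Z_{12}$ and $\theta\equiv j\pmod 2$. The vertex $(j,\theta)$ is joined to $(j,\theta\pm2)$ and, if $j<2m$, to $(j+1,\theta\pm1)$. The six vertices with first coordinate $j$ form a hexagon $R_j$, which we call a \emph{ring}. We draw the rings as nested cycles, so that the faces between consecutive rings are triangles. The vertices of the two end rings are denoted by
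$$
   y_i=(0,2i)\quad\text{and}\quad x_i=(2m,2i)\qquad (1\le i\le 6).
$$

Inside $R_0$ we add two adjacent vertices $u$ and $v$. We join $u$ to $y_6,y_1,y_2,y_3$, and we join $v$ to $y_3,y_4,y_5,y_6$ (see Figure \ref{fig:caps}). The result is a triangulated disk $P_m$ on $12m+8$ vertices, with boundary $R_{2m}=x_1\dots x_6$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=17pt,font=\small}]
\foreach \i/\ang/\col in {1/180/0,2/120/1,3/60/2,4/0/3,5/300/2,6/240/1}{
  \node[vx] (y\i) at (\ang:2.1) {$y_{\i}$};
  \node at (\ang:2.7) {$\col$};}
\node[vx] (u) at (150:0.8) {$u$};
\node[vx] (v) at (330:0.8) {$v$};
\draw (y1)--(y2)--(y3)--(y4)--(y5)--(y6)--(y1) (u)--(v);
\foreach \i in {6,1,2,3}{\draw (u)--(y\i);}
\foreach \i in {3,4,5,6}{\draw (v)--(y\i);}
\begin{scope}[xshift=7.2cm]
\foreach \i/\ang/\col in {1/180/0,2/120/1,3/60/2,4/0/3,5/300/2,6/240/1}{
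  \node[vx] (x\i) at (\ang:2.1) {$x_{\i}$};
  \node at (\ang:2.7) {$\col$};}
\node[vx] (a) at (-1,0) {$a$};
\node[vx] (b) at (1,0) {$b$};
\node[vx] (s) at (0,0.75) {$s$};
\node[vx] (t) at (0,-0.75) {$t$};
\draw (x1)--(x2)--(x3)--(x4)--(x5)--(x6)--(x1);
\draw (a)--(s)--(b)--(t)--(a) (s)--(t) (x2)--(s)--(x3) (x5)--(t)--(x6);
\foreach \i in {6,1,2}{\draw (a)--(x\i);}
\foreach \i in {3,4,5}{\draw (b)--(x\i);}
\end{scope}
\end{tikzpicture}
\caption{The two caps of $T_m$, with the colors of the end rings.}
\label{fig:caps}
\end{figure}

For a sequence $\varepsilon\in\{-1,1\}^{2m}$, let $\sigma_j=\varepsilon_1+\dots+\varepsilon_j$, where $\sigma_0=0$. We say that $\varepsilon$ is \emph{closed} if $\sigma_{2m}\equiv0\pmod{12}$. The number of closed sequences is
\begin{equation}\label{eq:count}
   \frac1{12}\sum_{r=0}^{11}\Bigl(2\cos\frac{\pi r}{6}\Bigr)^{2m}\ \ge\ \frac{4^m}{6}.
\end{equation}
A closed sequence partitions the tube into six paths
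$$
   L_i=\{(j,2i+\sigma_j) : 0\le j\le 2m\}\qquad(1\le i\le 6),
$$
which we call \emph{lines}. The line $L_i$ runs from $y_i$ to $x_i$. Let
$$
   (h_1,\dots,h_6)=(0,1,2,3,2,1),
$$
and define $\varphi_\varepsilon:V(P_m)\to\Z_4$ by
$$
   \varphi_\varepsilon(j,2i+\sigma_j)=h_i+2j,\qquad \varphi_\varepsilon(u)=3,\qquad \varphi_\varepsilon(v)=0.
$$
In particular, both $y_i$ and $x_i$ have color $h_i$. Consecutive vertices of a line have colors that differ by 2. Every other edge of the tube joins two cyclically consecutive lines, whose colors have opposite parity. The edges at $u$ and $v$ are properly colored as well, so $\varphi_\varepsilon$ is a 4-coloring.

These colorings agree on $R_0$, where all four colors appear. If two closed sequences first differ in position $j$, then their colorings of $R_j$ differ by a rotation through one step. Thus distinct closed sequences give distinct partitions of $V(P_m)$.

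The \emph{half-turn} $(j,\theta)\mapsto(j,\theta+6)$, $u\leftrightarrow v$, is an automorphism of $P_m$. Since $h_{i+3}=3-h_i$, it sends each vertex of color $c$ to a vertex of color $3-c$. This will allow us to treat the cases $k$ and $3-k$ together.

\begin{lemma}\label{lem:disk}
Let $\varepsilon$ be closed, let $\varphi=\varphi_\varepsilon$, and let $\psi$ be a 3-coloring of $P_m-V_k$.
\begin{enumerate}
\item[\rm(a)] If $k\in\{1,2\}$, then $\psi$ is regular on $P_m$.
\item[\rm(b)] If $\psi$ is regular on the boundary $R_{2m}$, then it is regular on $P_m$. In that case, $\psi(x_2)=\psi(x_6)$ if $k$ is even, and $\psi(x_3)=\psi(x_5)$ if $k$ is odd.
\item[\rm(c)] If $\psi$ agrees with $\varphi$ on $R_{2m}$, then it agrees with $\varphi$ on $P_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two consecutive rings satisfy the hypotheses of Lemma \ref{lem:layer}. Indeed, we may let $p_i$ and $q_i$ be on the same line, and number the lines in the direction determined by the corresponding term of $\varepsilon$. Hence, if $\psi$ is regular on one ring, then it is regular on the whole tube.

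(a) By the half-turn, we may assume that $k=1$. The special vertices of $R_0\cup\{u,v\}$ are $u$ and $y_4$. Both are adjacent to $y_3$ and $v$, so $\psi(u)=\psi(y_4)$ by Observation \ref{obs:diamond}. Each of the ordinary vertices $y_1,y_3,y_5,v$ is adjacent to $u$ or to $y_4$. Thus $\psi$ is regular on $R_0\cup\{u,v\}$, and therefore on $P_m$.

(b) To prove regularity, we may assume by (a) and the half-turn that $k=0$. We know that $\psi$ is regular on the tube. The vertex $v$ is deleted, and the ordinary vertex $u$ is adjacent to the special vertex $y_3$. So $\psi$ is regular on $P_m$.

If $k$ is even, then $L_2$, $u$ and $L_6$ form a path of ordinary vertices from $x_2$ to $x_6$. If $k$ is odd, then $L_3$, $v$ and $L_5$ form such a path from $x_3$ to $x_5$. The two equalities now follow from Observation \ref{obs:path}.

(c) By (b), $\psi$ is regular on $P_m$, so it agrees with $\varphi$ on all special vertices. Every ordinary vertex is joined to $R_{2m}$ by a path of ordinary vertices, and Observation \ref{obs:path} completes the proof.
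\end{proof}

\subsection{Closing the tube}

The triangulation $T_m$ is obtained from $P_m$ by placing a Birkhoff diamond in its outer face. That is, we add a 4-cycle $asbt$ with the chord $st$, and join
$$
   a \text{ to } x_6,x_1,x_2,\qquad s\text{ to }x_2,x_3,\qquad b\text{ to }x_3,x_4,x_5,\qquad t\text{ to }x_5,x_6.
$$
The twelve vertices $u,v,y_1,y_2,y_4,y_5,a,b,s,t,x_1,x_4$ have degree 5, and all other vertices have degree 6.

For a closed sequence $\varepsilon$, we extend $\varphi_\varepsilon$ to $T_m$ by giving color 2 to $a$, color 1 to $b$, and the colors 0 and 3 to $s$ and $t$, in either order. Let $\Phi_\varepsilon$ be the set of the two resulting colorings. The half-turn extends to $T_m$ by $a\leftrightarrow b$ and $s\leftrightarrow t$, and in both colorings it still replaces each color $c$ by $3-c$.

\begin{lemma}\label{lem:odd}
For every closed sequence $\varepsilon$, the two colorings in $\Phi_\varepsilon$ form an odd component of $B(T_m)$.
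\end{lemma}

\begin{proof}
Let $\varphi\in\Phi_\varepsilon$, and let $\psi$ be a 3-coloring of $T_m-V_k$.

\medskip\noindent\underline{Claim 1:} If $k\in\{0,3\}$, then $\psi$ agrees with $\varphi$ up to the names of the colors.

\medskip\noindent\underline{Proof:}
By the half-turn, we may assume that $k=0$. The special vertices of $R_{2m}\cup\{a,b,s,t\}$ are $x_3$, $x_5$ and $a$. Observation \ref{obs:diamond}, applied to the edge $x_4b$, gives $\psi(x_3)=\psi(x_5)$. If $s$ is deleted, the edge $x_6t$ gives $\psi(a)=\psi(x_5)$. If $t$ is deleted, the edge $x_2s$ gives $\psi(a)=\psi(x_3)$. Each of $x_2,x_4,x_6,b,s,t$ is adjacent to $x_3$ or $x_5$. Thus $\psi$ is regular on $R_{2m}\cup\{a,b,s,t\}$, and by Lemma \ref{lem:disk}(b) it is regular on $T_m$.

The ordinary vertices are those of $L_2$, $L_4$ and $L_6$, together with $u$, $b$ and one of $s,t$. They induce a connected subgraph, since $u$ joins $L_2$ to $L_6$, while $L_4$ is joined to one of these lines by the path $x_4btx_6$ or $x_4bsx_2$. The claim follows from Observation \ref{obs:path}.

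\medskip\noindent\underline{Claim 2:} If $k\in\{1,2\}$, then $\psi$ agrees with one of the two colorings in $\Phi_\varepsilon$ up to the names of the colors.

\medskip\noindent\underline{Proof:}
We may assume that $k=1$. By Lemma \ref{lem:disk}(a) and (b), $\psi$ is regular on $P_m$ and $\psi(x_3)=\psi(x_5)$. Name the colors of $\psi$ as $0,2,3$, so that $\psi(x_3)=\psi(x_5)=2$ and $\psi(x_4)=3$. Neither $s$ nor $t$ can have color 2. Since $ast$ is a triangle, we get $\{\psi(s),\psi(t)\}=\{0,3\}$ and $\psi(a)=2$. The vertex $x_1$ is adjacent to $a$, and $\psi(x_1)\ne\psi(x_4)$ by regularity. Hence $\psi(x_1)=0$. So $\psi$ agrees with $\varphi$ on $R_{2m}$, and by Lemma \ref{lem:disk}(c) on all of $P_m$. This proves the claim.

\medskip
By the two claims, every 4-coloring that shares a color class with a member of $\Phi_\varepsilon$ is itself in $\Phi_\varepsilon$. The two members share $V_1$ and $V_2$, so they form a component of $B(T_m)$.

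It remains to find the parity. If a pair of colors has $p$ Kempe chains in $\varphi$, then switching these chains gives $2^{p-1}$ distinct colorings, all containing the other two classes of $\varphi$. Every pair other than $\{0,3\}$ omits 0 or 3, so it has exactly one chain by Claim 1. The pair $\{0,3\}$ has at most two chains by Claim 2, and it has at least two because $\{s,t\}$ is one of them. Therefore $\varphi$ has seven Kempe chains and is odd.
\end{proof}

\subsection{Connectivity}

\begin{lemma}\label{lem:conn}
For every $m\ge1$, the triangulation $T_m$ is internally 6-connected.
\end{lemma}

\begin{proof}
Suppose that $Z$ is the vertex set of a cycle of length at most 5 with at least two vertices on each side. Each side contains an edge of $T_m-Z$. Otherwise, as the minimum degree is 5, two vertices on the same side would both be adjacent to all of $Z$, contrary to planarity. Among the six lines of any fixed closed sequence, some line $L$ avoids $Z$. Hence $T_m-Z$ has a component $K$ with at least two vertices that is disjoint from $L$. All neighbors of $K$ lie in $Z$, and we will show that there are at least six of them.

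We call $u,v,a,b,s,t$ the \emph{cap vertices}. Suppose first that $K$ contains only cap vertices. Up to the symmetries of the diamond, $K$ is one of $\{u,v\}$, $\{a,s\}$, $\{s,t\}$, $\{a,s,t\}$, $\{a,s,b\}$ and $\{a,s,b,t\}$. Each of these sets has at least six neighbors. So we may assume that $K$ meets the tube.

Every ring meets $L$. Consequently, a ring that meets $K$ contains at least two vertices of $Z$. If $K$ meets a ring in a nonempty set $A$ and misses a neighboring ring, then the latter contains at least $|A|+1\ge2$ vertices of $Z$. As there are at least three rings and $|Z|\le5$, it follows that $K$ meets only one ring $R$, and that $R$ is an end ring. Let $A=K\cap R$. The ring next to $R$ contains at least $|A|+1$ vertices of $Z$.

If $K=A$, then $|A|\ge2$ and the tube contains at least five vertices of $Z$. A cap vertex adjacent to $A$ is a sixth. Otherwise, $K$ contains a cap vertex $z$ of the cap bounded by $R$. Within this cap there are five paths from $z$ to $R$ that share only $z$. Up to symmetry, they are
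\begin{align*}
 z=u:&\quad uy_6,\ uy_1,\ uy_2,\ uy_3,\ uvy_4;\\
 z=a:&\quad ax_6,\ ax_1,\ ax_2,\ asx_3,\ atx_5;\\
 z=s:&\quad sx_2,\ sx_3,\ sax_1,\ sbx_4,\ stx_5.
\end{align*}
Each of these paths either ends in $A$ or meets $Z$. Thus $|Z|\ge(5-|A|)+(|A|+1)=6$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
By Lemma \ref{lem:odd}, each closed sequence gives an odd component of $B(T_m)$, and distinct sequences give distinct components. The theorem now follows from (\ref{eq:count}) and Lemma \ref{lem:conn}.
\end{proof}

\section{Even components}

The components found above are odd because of the Kempe chain $\{s,t\}$. To obtain even components, we dispense with the diamond and let two copies of $P_m$ close each other.

Let $P$ and $P'$ be copies of $P_m$, with boundaries $X=x_1\dots x_6$ and $W=w_1\dots w_6$, where $w_i$ is the copy of $x_i$. The graph $S_m$ is obtained by making the identifications
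$$
   x_2=w_6,\qquad x_5=w_3,
$$
and adding the six edges
$$
   x_3w_1,\quad x_3w_2,\quad x_4w_2,\qquad x_6w_4,\quad x_1w_4,\quad x_1w_5.
$$
The two disks can be placed in the sphere so that the regions between them are bounded by the hexagons $x_2x_3x_4x_5w_2w_1$ and $x_5x_6x_1x_2w_5w_4$. The new edges triangulate these regions, so $S_m$ is a triangulation. The two identified vertices have degree 8, and all other vertices have degree 5 or 6.

\begin{theorem}\label{thm:even}
For every $m\ge1$, the triangulation $S_m$ on $n=24m+14$ vertices is internally 6-connected, and $B(S_m)$ has at least $16^m/36=2^{(n-14)/6}/36$ even components, each consisting of a single coloring.
\end{theorem}

\begin{proof}
Choose two closed sequences $\varepsilon$ and $\varepsilon'$, and color $P$ by $\varphi_\varepsilon$ and $P'$ by $\varphi_{\varepsilon'}$. Then $x_i$ and $w_i$ have color $h_i$. This is consistent with the two identifications and with the six new edges, so we obtain a 4-coloring $\varphi$ of $S_m$. By (\ref{eq:count}), there are at least $16^m/36$ such colorings.

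Let $\psi$ be a 3-coloring of $S_m-V_k$. We will show that, after its colors are suitably named, $\psi$ agrees with $\varphi$ on $X\cup W$. Note that for $k\in\{0,3\}$ each of $X$ and $W$ has two special vertices, and every ordinary vertex of the hexagon is adjacent to one of them. In these cases, $\psi$ is regular on the hexagon as soon as its two special vertices have the same color.

\medskip
Case 1: $k=0$. Observation \ref{obs:diamond}, applied to the edge $x_4w_2$, gives $\psi(x_3)=\psi(x_5)$. Call this color 2. Then $\psi$ is regular on $X$, so $\psi(x_2)=\psi(x_6)$ by Lemma \ref{lem:disk}(b). Call this color 1. Since $w_4$ is adjacent to $x_5$ and $x_6$, we have $\psi(w_4)=3$. Since $w_5$ is adjacent to $w_4$ and $x_2$, we have $\psi(w_5)=2=\psi(w_3)$. Hence $\psi$ is regular on $W$, and Lemma \ref{lem:disk}(b) gives $\psi(w_2)=\psi(w_6)=1$. Finally, $x_4$ is adjacent to $x_3$ and $w_2$, so $\psi(x_4)=3$.

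\medskip
Case 2: $k=3$. The edge $x_3w_1$ gives $\psi(w_2)=\psi(w_6)$. Call this color 1. Then $\psi$ is regular on $W$, so $\psi(w_3)=\psi(w_5)$. Call this color 2. Since $x_1$ is adjacent to $x_2$ and $w_5$, we have $\psi(x_1)=0$. Since $x_6$ is adjacent to $x_1$ and $x_5$, we have $\psi(x_6)=1=\psi(x_2)$. Hence $\psi$ is regular on $X$, and $\psi(x_3)=\psi(x_5)=2$. Finally, $w_1$ is adjacent to $x_2$ and $x_3$, so $\psi(w_1)=0$.

\medskip
Case 3: $k=1$. By Lemma \ref{lem:disk}, $\psi$ is regular on each of $P$ and $P'$, and the vertices $x_3$, $x_5=w_3$ and $w_5$ have a common color, which we call 2. As $x_1w_4w_5$ is a triangle, we may name the other colors so that $\psi(x_1)=0$ and $\psi(w_4)=3$. By regularity on $X$, the special vertex $x_4$ differs in color from $x_1$ and $x_3$, so $\psi(x_4)=3$. By regularity on $W$, we have $\psi(w_1)\ne\psi(w_4)$. As $w_1$ is adjacent to $x_3$, this gives $\psi(w_1)=0$.

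\medskip
Case 4: $k=2$. Again $\psi$ is regular on each of $P$ and $P'$, and the vertices $x_6$, $x_2=w_6$ and $w_2$ have a common color, which we call 1. As $x_1w_4x_6$ is a triangle, we may assume that $\psi(x_1)=0$ and $\psi(w_4)=3$. By regularity on $W$, the special vertex $w_1$ differs in color from $w_2$ and $w_4$, so $\psi(w_1)=0$. By regularity on $X$, we have $\psi(x_4)\ne\psi(x_1)$. As $x_4$ is adjacent to $w_2$, this gives $\psi(x_4)=3$.

\medskip
In every case, Lemma \ref{lem:disk}(c) shows that $\psi$ agrees with $\varphi$ on $S_m$. Thus $\varphi$ shares no color class with any other coloring, and forms a component of $B(S_m)$ by itself. In particular, each pair of colors has a single Kempe chain. So $\varphi$ has six Kempe chains and is even.

For the connectivity, we follow the proof of Lemma \ref{lem:conn}. Since $x_i$ is equal or adjacent to $w_{i-2}$ (indices modulo 6), the lines of $P$ and $P'$ combine into six disjoint paths, each meeting every ring of both tubes. We use these paths in place of the lines, and define $Z$ and $K$ as before. The same argument shows that $K$ meets a tube, that it meets each tube in at most one ring, which is an end ring, and that this ring cannot be the one bounding the cap. Hence $K\subseteq X\cup W$.

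If $K$ meets both $X$ and $W$, then $Z$ has at least two vertices in each of three disjoint rings: $X$, the ring of $P$ next to $X$, and the ring of $P'$ next to $W$. If $K$ misses $W$, then it is one of the edges $x_3x_4$ and $x_6x_1$. It has five neighbors in $P$ and a sixth, $w_2$ or $w_4$, outside $P$. If $K$ misses $X$, then it is $w_1w_2$ or $w_4w_5$, and it has five neighbors in $P'$ and a sixth, $x_3$ or $x_1$, outside $P'$. Each possibility contradicts $|Z|\le5$.
\end{proof}

\section{Problems}

We used one family of triangulations for odd components and another for even components. When separating triangles are allowed, a single triangulation can have many of both \cite{MS}. We have not proved this under the stronger connectivity assumption.

\begin{question}
Is there, for every $r$, a 5-connected triangulation whose coloring complex has at least $r$ even components and at least $r$ odd components?
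\end{question}

The triangulations $T_m$ are duals of fullerenes, whereas $S_m$ has two vertices of degree 8. This suggests a second question.

\begin{question}
Can the coloring complex of the dual of a fullerene have arbitrarily many even components?
\end{question}

Finally, Mohar and Singer \cite{MS} conjectured that a disconnected coloring complex of a planar triangulation always has components of both parities. Our arguments describe only some of the components of $B(T_m)$ and $B(S_m)$, and they do not decide this conjecture.

\end{document}
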